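\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Obs}{\operatorname{Obs}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Hilbert property for quotients of abelian varieties]
{Rational curves and the Hilbert property for quotients of abelian varieties}
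\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Campana, Corvaja and Zannier predicts that Hilbert's irreducibility theorem extends, after a finite extension of the number field, to rationally connected varieties and to varieties of Kodaira dimension zero. We prove it for every finite quotient of an abelian variety which is rationally connected or has a crepant resolution. This covers all Calabi--Yau and hyperk\"ahler manifolds given by the Kummer construction, in every dimension. The main step is the construction of a rational curve with full monodromy on the quotient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In 1892 D. Hilbert showed that finitely many non-trivial covers of the line cannot account for all of its rational points. A variety for which the same is true is said to have the Hilbert property. The notion is closely tied to the inverse Galois problem, which would be solved if all unirational varieties had this property (see \cite{Ser08}).

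In 2017 P. Corvaja and U. Zannier \cite{CZ17} proved that a smooth projective variety with the Hilbert property is algebraically simply connected. They asked whether the converse holds when the rational points are dense, confirmed this for the Fermat quartic, and introduced a weak Hilbert property for varieties with \'etale covers. Together with the conjectures of F. Campana, this leads to the following prediction (see \cite{CDJ+22} and the survey \cite{FJ25}).

\begin{quotation}
\noindent\textbf{Conjecture.} \textit{A smooth projective variety over a number field which is rationally connected, or has Kodaira dimension zero, has the weak Hilbert property over some finite extension.}
\end{quotation}

\noindent For abelian varieties this was proved in 2022 by Corvaja, J. Demeio, A. Javanpeykar, D. Lombardo and Zannier \cite{CDJ+22}.

Both kinds of varieties occur among the quotients $A/G$ of an abelian variety by a finite group. Crepant resolutions of such quotients, the so-called Kummer construction, are a classical source of Calabi--Yau and hyperk\"ahler manifolds \cite{Bea83, CH07, AW10}. The rational points of $A$ are of no use here, as they all come from a single cover. Kummer surfaces were treated by Demeio \cite{Dem21}, by D. Gvirtz-Chen and Z. Huang \cite{GH22}, who also consider Kummer varieties of hyperelliptic Jacobians, and by Gvirtz-Chen and G. Mezzedimi \cite{GM23}. Generalized Kummer varieties are treated in the recent preprint \cite{Kum26}.

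The geometry of $A/G$ is governed by the ages of the elements of $G$. In 2009 J. Koll\'ar and M. Larsen \cite{KL09} related uniruledness to elements of age less than $1$. In 2015 B.-H. Im and Larsen \cite{IL15} showed that an automorphism of age $1$ gives at least one rational curve on the quotient. Beyond this value there may be none: G. P. Pirola \cite{Pir89} proved that $A/\{\pm1\}$ contains no rational curve when $A$ is very general of dimension at least $3$.

\medskip

In this article, we prove the Conjecture for every $A/G$ which is rationally connected or has a crepant resolution, with no other restriction on $A$, on $G$ or on the dimension (Theorem \ref{thm:main}). The action need not fix the origin. The proof rests on a geometric statement (Theorem \ref{thm:curve}): \textit{if the crystallographic group of $(A,G)$ is generated by elements of finite order and of age at most $1$, then there is a $G$-curve $C$ with $C/G\cong\PP^1$ and an equivariant morphism $C\to A$ which is surjective on $H_1(\,\cdot\,,\Z)$.} In particular, rational curves are dense in $A/G$ for the Euclidean topology (Corollary \ref{cor:dense}). No classification of groups or of eigenvalues is used.

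The results depend on each other as follows. Proposition \ref{prop:word} is linear algebra. It gives, by degeneration, a curve with a differential whose periods vary as freely as possible (Proposition \ref{prop:unobstructed}). Theorem \ref{thm:curve} follows by moving these periods into the lattice. The principle that a submersive period map meets the rational classes is due to M. Green (see \cite[II, \S5.3]{Voi03}), and was applied to Jacobians by E. Colombo and Pirola \cite{CP90}. In the rationally connected case, the curve comes instead from a theorem of Koll\'ar \cite{Kol00}. Proposition \ref{prop:HP} turns the curve into rational points. The idea of applying \cite{CDJ+22} to a twist of $A$, which is used there, appears in \cite{GH22, Kum26}.

The article is organized as follows. Part \ref{part:review} contains the definitions and the known results that we need. In Part \ref{part:curves} we construct the curve. In Part \ref{part:points} we prove the main theorem and list examples.

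Two problems are left open by our method:
\begin{itemize}
\item[(i)] the Hilbert property over the given field, rather than over a finite extension;
\item[(ii)] the remaining quotients, such as $A/\{\pm1\}$ for an arbitrary $A$ with $\dim A\geq3$.
\end{itemize}

\part{Quotients of abelian varieties}\label{part:review}

In Section \ref{sect:ages} we fix the notation and relate crepant resolutions to ages. Section \ref{sect:HP} recalls the Hilbert properties.

\section{Crystallographic groups and ages}\label{sect:ages}

\subsection{General framework}
Let $A=V/\Lambda$ be a complex abelian variety of dimension $n\geq1$, let $G$ be a finite group of automorphisms of the variety $A$, and set $X=A/G$. Let $\Gamma$ be the group of all lifts of elements of $G$ to affine maps of $V$, so that $X=V/\Gamma$. Dividing $A$ by the translations in $G$ changes neither $X$ nor $\Gamma$. Hence we always assume that $G$ acts faithfully on $V$ by its linear parts. We fix a $G$-invariant Hermitian metric on $V$, and denote by $U\subset X$ the image of the locus where $G$ acts freely.

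Let $\gamma\in\Gamma$ have finite order $d$. Its linear part $g$ has the same order. Set
\[ M_\gamma=(1-g)V,\qquad F_\gamma=V^g=M_\gamma^\perp, \]
and let $\pi_\gamma:V\to M_\gamma$ be the orthogonal projection. Let $e^{2\pi i a_1/d},\dots,e^{2\pi i a_m/d}$, with $0<a_i<d$, be the eigenvalues of $g$ on $M_\gamma$.

\begin{defn}
The \textbf{age} of $\gamma$ is $(a_1+\cdots+a_m)/d$. An element of $\Gamma$ is \textbf{young} if it has finite order and $0<\age(\gamma)\leq1$. The normal subgroup generated by the young elements is denoted by $\Gamma_0$.
\end{defn}

\begin{defn}
A \textbf{generating curve} for $(A,G)$ is a smooth connected projective curve $C$ with a faithful action of $G$, together with an equivariant morphism $f:C\to A$, such that $C/G\cong\PP^1$ and $f_*:H_1(C,\Z)\to\Lambda$ is surjective.
\end{defn}

The last condition means that the covering $C\times_AV$ of $C$ is connected.

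\subsection{Crepant resolutions}
A \textbf{crepant resolution} is a birational morphism $\nu:Y\to X$ with $Y$ smooth and projective and $K_Y=\nu^*K_X$. The next lemma is a form of the standard relation between ages and discrepancies (cf. \cite{IR96}).

\begin{lemma}\label{lemma:crepant}
Let $\nu:Y\to X$ be a crepant resolution, and let $U'\subset U$ be a dense Zariski open set over which $\nu$ is an isomorphism. The surjection $\pi_1(U')\to\Gamma$ maps a small loop around any prime divisor $E\subset Y\setminus U'$ into $\Gamma_0$. In particular, $\Gamma/\Gamma_0$ is a quotient of $\pi_1(Y)$.
\end{lemma}

\begin{proof}
Take a small polydisc around a general point of $E$, in which $E=\{z=0\}$. On it, $\nu$ lifts to a bounded multivalued map $\Phi$ to $V$, whose monodromy $\gamma$ fixes a point. In eigencoordinates centered at that point, $\Phi_i=z^{a_i/d}h_i$ with $h_i$ holomorphic, where $a_i=0$ on $F_\gamma$. Thus the Jacobian of $\Phi$ is $z^{\age(\gamma)-1}$ times a holomorphic function.

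The form $(dv_1\wedge\cdots\wedge dv_n)^{\otimes|G|}$ descends to $X$, where its divisor is $\leq0$ by the Hurwitz formula. By crepancy, its divisor on $Y$ is also $\leq0$. Hence $\age(\gamma)\leq1$.
\end{proof}

\subsection{Rationally connected quotients}

\begin{lemma}\label{lemma:RC}
If $X$ is rationally connected, then $(A,G)$ has a generating curve.
\end{lemma}

\begin{proof}
By \cite{Kol00}, for any non-empty open subset $U$ of a smooth projective rationally connected complex variety, there is a morphism from a non-empty open subset of $\PP^1$ to $U$ which is surjective on algebraic fundamental groups. Apply this to a resolution of $X$. Pull back $A\to X$ and let $C$ be the smooth completion. For each $e\geq1$, the pull-back of $V/e\Lambda\to X$ is connected. Hence $C$ is connected and $f_*$ is surjective modulo every $e$.
\end{proof}

\section{The Hilbert properties}\label{sect:HP}

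Let $X$ be a normal, geometrically integral, projective variety over a number field $k$. A \textbf{cover} of $X$ is a finite surjective morphism from a normal integral $k$-variety. One says that $X$ has the \textbf{Hilbert property} (\textbf{HP}) if, for any finitely many covers $\varpi_i:Z_i\to X$ of degree $\geq2$, the set
\[ X(k)\setminus\bigcup_i\varpi_i(Z_i(k)) \]
is Zariski dense. This is a birational property. A smooth $X$ has the \textbf{weak Hilbert property} (\textbf{WHP}) if the same holds for ramified covers. The word \textbf{potential} means ``over some finite extension of $k$''.

\begin{thm}[\cite{CDJ+22}]\label{thm:CDJLZ}
Let $k$ be a number field.
\begin{enumerate}
\item Let $B$ be an abelian variety over $k$, let $\Sigma\subset B(k)$ be a Zariski dense subgroup, and let $Z_i\to B$ be finitely many ramified covers. There is a coset of a finite index subgroup of $\Sigma$ no point of which lifts to a $k$-point of any $Z_i$. In particular, abelian varieties have the potential WHP.
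\item Among smooth projective varieties over $k$, the WHP is a birational invariant and is preserved by products.
\end{enumerate}
\end{thm}

We also need the height argument of Manin and Demjanenko.

\begin{thm}[{see \cite[\S5.2]{Ser97}}]\label{thm:MD}
Let $f_1,\dots,f_r$ be morphisms over $\Qb$ from a smooth projective curve $C$ to an abelian variety, $\Z$-linearly independent modulo constants. Then $f_1(P),\dots,f_r(P)$ are $\Z$-linearly independent for every $P\in C(\Qb)$ of sufficiently large height.
\end{thm}

\part{Rational curves}\label{part:curves}

The aim of this part is the following theorem.

\section{Statement and local pieces}\label{sect:pieces}

\begin{thm}\label{thm:curve}
If $\Gamma=\Gamma_0$, then $(A,G)$ has a generating curve.
\end{thm}

Until the end of \S\ref{sect:proof-curve}, fix a finite set $\cG$ of young elements which generates $\Gamma$. Each of them acts trivially on $V/\sum_{\gamma\in\cG}M_\gamma$, hence so does $\Lambda$. Therefore $V=\sum_{\gamma\in\cG}M_\gamma$. Let $V^*$ be the complex dual of $V$, and set
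\[ b=\dim_\C\big({\textstyle\bigwedge^2}V^*\big)^G. \]

\subsection{Key idea}
For a smooth or nodal $G$-curve $C$ with dualizing sheaf $K_C$, and for $W=V$ or $V^*$, set
\[ \cE(C,W)=\{\varphi\in H^0(C,K_C)\otimes W\mid g^*\varphi=g\varphi\ \text{for all}\ g\in G\}. \]
An equivariant morphism $C\to A$ has a differential $\varphi\in\cE(C,V)$ with periods in $\Lambda$. We start with a $\varphi$ having arbitrary periods, and move the branch points of $C\to\PP^1$ to correct them. The obstruction to doing so is the space
\[ \Obs(\varphi)=\{\psi\in\cE(C,V^*)\mid \la\varphi,\psi\ra=0\ \text{in}\ H^0(C,K_C^{2})\}. \]
It contains $\omega(\varphi,\cdot\,)$ for each invariant $2$-form $\omega$. By gluing Fermat curves along a chain of lines, we shall find a pair $(C,\varphi)$ with no other obstruction.

\subsection{Differentials on Fermat curves}\label{sect:Fermat}
Let $\gamma\in\cG$, with $g,d,a_1,\dots,a_m$ as in Section \ref{sect:ages}. Fix a corresponding eigenbasis $e_1,\dots,e_m$ of $M_\gamma$. The dual basis $e_1^*,\dots,e_m^*$ is extended by zero on $F_\gamma$.

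Let $D_\gamma$ be the smooth projective curve $y^d=z^d-1$, on which $g$ acts by $y\mapsto e^{2\pi i/d}y$. The $d$ points over $z=\infty$ form a free orbit. Denote by $\infty_0$ the one where $y/z=1$. The equivariant $V$-valued and $V^*$-valued forms which are holomorphic for $z\neq\infty$ and have at most simple poles are, respectively,
\begin{align*}
\varphi&=\sum_{i=1}^mP_i(z)\,y^{a_i-d}\,dz\otimes e_i, & \deg P_i&\leq d-a_i-1,\\
\psi&=\sum_{i=1}^mR_i(z)\,y^{-a_i}\,dz\otimes e_i^*, & \deg R_i&\leq a_i-1.
\end{align*}
(There is no component along $F_\gamma$, since a form on $\PP^1$ cannot have just one simple pole.) Up to sign, their residues at $\infty_0$ are the vectors of coefficients in the top allowed degrees. The equation $\la\varphi,\psi\ra=0$ reads
\begin{equation}\label{eq:syzygy}
P_1R_1+\cdots+P_mR_m=0.
\end{equation}

\begin{defn}
A pair $(\rho,\sigma)\in M_\gamma\times V^*$ is \textbf{admissible} for $\gamma$ if $\rho$ is the residue of some $\varphi$ as above with the following property. If $\age(\gamma)<1$, then \eqref{eq:syzygy} forces $\psi=0$, and $\sigma=0$. If $\age(\gamma)=1$, then the solutions of \eqref{eq:syzygy} are the multiples of a single $\psi$, its residue is $\sigma$, and $\sigma(e_i)\neq0$ for all $i$.
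\end{defn}

For an admissible pair, $\sigma$ vanishes on $F_\gamma$, and the top coefficient of \eqref{eq:syzygy} gives $\la\rho,\sigma\ra=0$. The torus $(\C^\times)^m$ acts on admissible pairs by $(P_i,R_i)\mapsto(t_iP_i,t_i^{-1}R_i)$, and $\sigma$ may be rescaled. In particular, $(-\rho,\sigma)$ is also admissible.

\begin{lemma}\label{lemma:Fermat}
Let $\rho\in M_\gamma$ have all its coordinates non-zero.
\begin{enumerate}
\item There is an admissible pair $(\rho,\sigma)$.
\item If $\age(\gamma)=1$ and $m\geq3$, there are admissible pairs $(\rho,\sigma)$ and $(\rho,\sigma')$ with $\sigma,\sigma'$ linearly independent.
\item If $\age(\gamma)=1$ and $m=2$, one may take $\sigma=\omega_\gamma(\rho,\cdot\,)$, where $\omega_\gamma=e_1^*\wedge e_2^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the torus action, it suffices to treat one such $\rho$. Consider the linear map $(R_i)\mapsto\sum P_iR_i$. Its source has dimension $\sum a_i$, and it takes values in the polynomials of degree $\leq d-2$.

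If $\sum a_i<d$, the map is injective for $P_i=z^{a_1+\cdots+a_{i-1}}$, hence for general $(P_i)$.

If $\sum a_i=d$, take the same $P_i$ for $i<m$, and $P_m=z^{d-a_m-1}$. The map is then surjective. So for general $(P_i)$ its kernel is a line. A generator $(R_i)$ has all $R_i\neq0$, by the previous case applied to the proper subfamilies. Now regard $P_i$ and $R_i$ as binary forms of degrees $d-a_i-1$ and $a_i-1$. After a linear substitution which moves a general point of $\PP^1$ to $\infty$, all the top coefficients are non-zero.

(2) For general $(P_i)$, the binary forms $P_1$ and $P_2$ are coprime. If all the $P_iR_i$ were proportional, $P_1P_2$ would divide a non-zero form of degree $d-2$. This is impossible, since $\deg P_1P_2=2d-2-a_1-a_2>d-2$. Hence $[P_1R_1:\cdots:P_mR_m]$ is non-constant on $\PP^1$. Moving two general points to $\infty$, we get two admissible pairs whose vectors $(\rho_i\sigma_i)_i$ are not proportional. These vectors are invariant under the torus, which we use to make both first components equal to $\rho$.

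(3) This follows from $\la\rho,\sigma\ra=0$.
\end{proof}

\section{Gluing data}\label{sect:words}

A \textbf{word} is a sequence of triples $(\gamma_j,\rho_j,\sigma_j)$, $1\leq j\leq N$, where $\gamma_j\in\cG$ and $(\rho_j,\sigma_j)$ is admissible for $\gamma_j$. It is \textbf{balanced} if $\sum_{\gamma_j=\gamma}\rho_j=0$ for each $\gamma\in\cG$. A \textbf{solution} of the word is a sequence $\tau_j\in\C\sigma_j$ such that the partial sums $p_k=\rho_1+\cdots+\rho_k$ and $s_k=\tau_1+\cdots+\tau_k$ satisfy
\begin{equation}\label{eq:solution}
\la p_k,s_k\ra=0\quad(1\leq k\leq N),\qquad s_N=0.
\end{equation}

\begin{prop}\label{prop:word}
There is a balanced word in which every element of $\cG$ occurs, whose vectors $\rho_j$ span $V$ over $\R$, and whose space of solutions has dimension at most $b$.
\end{prop}

The rest of this section is devoted to the proof.

\subsection{Reduction to the connected case}
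Join $\gamma,\delta\in\cG$ by an edge if $M_\gamma$ and $M_\delta$ are not orthogonal. The connected components $\cG_c$ of this graph give an orthogonal decomposition $V=\bigoplus V_c$, where $V_c=\sum_{\gamma\in\cG_c}M_\gamma$, and $\cG_c$ acts trivially on the other summands. Concatenate one balanced word for each component. Since the $V_c^*$ are independent, $s_N=0$ forces the sum of the $\tau_j$ over each block to vanish. So the space of solutions is the direct sum of those of the blocks. A $2$-form on $V_c$ invariant under $\cG_c$ extends by zero to a $G$-invariant one.

Hence we may assume that the graph is connected. We must find a word as in the proposition with no non-zero solution, or else one whose solutions form at most a line, together with a non-zero invariant $2$-form.

\subsection{Paths and transport}
A \textbf{step from} $p\in V$ is a triple $(\gamma,\rho,\sigma)$, with $(\rho,\sigma)$ admissible, such that $\sigma=0$ or $\la p,\sigma\ra\neq0$. It ends at $p+\rho$. Its \textbf{reverse} $(\gamma,-\rho,\sigma)$ is a step from $p+\rho$.

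Write $p^\perp\subset V^*$ for the annihilator of $p$. If $\sigma\neq0$ and $s\in p^\perp$, there is a unique $s'\in s+\C\sigma$ lying in $(p+\rho)^\perp$, namely
\[ s'=s-\frac{\la\rho,s\ra}{\la p,\sigma\ra}\,\sigma. \]
We call $s\mapsto s'$ the \textbf{transport} along the step. It is a linear isomorphism, and its inverse is the transport along the reverse step.

A \textbf{path} is a word in which the $k$-th triple is a step from $p_{k-1}$ for each $k\geq2$. It is \textbf{rich} if every element of $\cG$ occurs, the $\rho_j$ span $V$ over $\R$, and the end point $p=\sum\rho_j$ satisfies $\pi_\gamma p\neq0$ for all $\gamma\in\cG$.

Suppose $\pi_\gamma p\neq0$. By Lemma \ref{lemma:Fermat} (1) and the torus action, there is a step $(\gamma,\rho,\sigma)$ from $p$ for every $\rho$ in a dense Zariski open subset of $M_\gamma$. For general $\rho$, we have $\pi_\delta(p+\rho)\neq0$ whenever $\pi_\delta p\neq0$ or $\delta$ is joined to $\gamma$. Since the graph is connected, any $\gamma_1\in\cG$, with a general $\rho_1$, is the beginning of a rich path.

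To \textbf{close} a path, append the reverses of its steps in the opposite order, and then a triple $(\gamma_1,-\rho_1,\sigma_1')$. The result is a balanced word. A solution of it is determined by $\tau_1$, so the solutions form at most a line.

\subsection{Two easy cases}
If some element of $\cG$ has age $<1$, take it as $\gamma_1$ and close a rich path. Then $\tau_1=0$, and we are done.

Assume from now on that all ages are equal to $1$. For a solution of a closed path, the transports cancel, so $s_{N-1}=\tau_1$. Thus $\tau_1=-\tau_N\in\C\sigma_1\cap\C\sigma_1'$. If $\dim M_\gamma\geq3$ for some $\gamma$, take $\gamma_1=\gamma$ and choose $\sigma_1'$ independent of $\sigma_1$, by Lemma \ref{lemma:Fermat} (2). Again $\tau_1=0$.

\subsection{The remaining case}
Now $\dim M_\gamma=2$ for all $\gamma\in\cG$. Fix a rich path. To each rich path extending it, attach its \textbf{state} $(p,s)$, where $p$ is the end point and $s\neq0$ is the transport of $\sigma_1$.

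\begin{lemma}
If $\la\pi_\gamma p,s\ra\neq0$ for some state $(p,s)$ and some $\gamma$, then there is a word as in Proposition \ref{prop:word} with no non-zero solution.
\end{lemma}

\begin{proof}
Put $q_0=\pi_\gamma p$ and $\kappa=\la q_0,s\ra$. Choose a general $q_1\in M_\gamma$ and put $q_2=-q_0-q_1$. With indices modulo $3$, the number $\Delta=\omega_\gamma(q_{i+1},q_i)$ is non-zero and independent of $i$. Hence the vectors $q_1-q_0$, $q_2-q_1$, $q_0-q_2$ define three steps which lead from $p$ back to $p$.

The transport along these steps leaves $s|_{F_\gamma}$ unchanged. Write $s|_{M_\gamma}=\omega_\gamma(v,\cdot\,)$. At the point with projection $q_i$ we have $\omega_\gamma(v,q_i)=\kappa$, so
\[ v=\lambda q_i+\frac{\kappa}{\Delta}(q_{i+1}-q_i) \]
for some $\lambda\in\C$. The next step changes $v$ by a multiple of $q_{i+1}-q_i$, to
\[ \lambda q_{i+1}+\frac{\kappa}{\Delta}(q_{i+1}-q_i)
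=\Big(\lambda+\frac{3\kappa}{\Delta}\Big)q_{i+1}+\frac{\kappa}{\Delta}(q_{i+2}-q_{i+1}). \]
Thus the three steps take $s$ to $s'=s+9\kappa\Delta^{-1}\omega_\gamma(q_0,\cdot\,)$. As $s'\neq s$ and $\la q_0,s'\ra=\la q_0,s\ra\neq0$, we get $s'\notin\C s$.

Close the given path with $\sigma_1'=\sigma_1$, inserting these three steps before the reverse steps. The word is balanced. For a solution with $\tau_1\neq0$ we would have $s_{N-1}\notin\C\sigma_1$, which contradicts $s_N=0$.
\end{proof}

\begin{lemma}
If $\la\pi_\gamma p,s\ra=0$ for all states $(p,s)$ and all $\gamma$, then $V$ has a non-zero invariant $2$-form.
\end{lemma}

\begin{proof}
For each state there are unique numbers $\lambda_\gamma$ such that
\begin{equation}\label{eq:lambda}
s(v)=\lambda_\gamma\,\omega_\gamma(p,v)\qquad(v\in M_\gamma).
\end{equation}
A step with a general $\rho\in M_\gamma$ leads to the state $(p+\rho,\ s+\lambda_\gamma\omega_\gamma(\rho,\cdot\,))$.

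\smallskip\noindent
\textbf{Claim.} \textit{For all $\gamma,\delta\in\cG$, the form $\beta=\lambda_\gamma\omega_\gamma-\lambda_\delta\omega_\delta$ vanishes on $M_\gamma\times M_\delta$.}
\smallskip

Apply the hypothesis to the new state and to $\delta$. This gives a polynomial identity in $\rho\in M_\gamma$, whose linear and quadratic parts are
\[ \beta(\rho,\pi_\delta p)=0,\qquad \beta(\rho,\pi_\delta\rho)=\lambda_\gamma\omega_\gamma(\rho,\pi_\delta\rho)=0. \]
Let $r$ be the common rank of the adjoint maps $\pi_\delta:M_\gamma\to M_\delta$ and $\pi_\gamma:M_\delta\to M_\gamma$.
\begin{itemize}
\item If $r=0$, both $\omega_\gamma$ and $\omega_\delta$ vanish on $M_\gamma\times M_\delta$.
\item If $r=1$, write $\pi_\delta\rho=\ell(\rho)v_0$. Then $\pi_\gamma v_0\neq0$, so the quadratic identity gives $\lambda_\gamma=0$. By symmetry, $\lambda_\delta=0$.
\item If $r=2$, the form $\beta(\rho,\pi_\delta\rho')$ on the plane $M_\gamma$ is alternating. It has a non-zero kernel, since $\pi_\delta p\neq0$. Hence it is zero.
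\end{itemize}
This proves the claim.

By the claim, a general step changes none of the numbers $\lambda_\delta$. Starting from the fixed path, make one general step for each $\gamma\in\cG$. We obtain a set of states with the same $\lambda_\gamma$, whose points $p$ are Zariski dense in $V$. For $v=\sum v_\gamma$ with $v_\gamma\in M_\gamma$, put
\[ \Omega(p,v)=\sum_\gamma\lambda_\gamma\,\omega_\gamma(p,v_\gamma). \]
For these states the right hand side equals $s(v)$, by \eqref{eq:lambda}. By density, it is independent of the decomposition of $v$ for every $p\in V$. So $\Omega$ is a non-zero bilinear form. It is alternating, because $\Omega(p,p)=\la p,s\ra=0$ on a dense set.

By construction, $\Omega(F_\gamma,M_\gamma)=0$. The linear part of $\gamma$ is trivial on $F_\gamma$, and has determinant $1$ on the plane $M_\gamma$. Hence it preserves $\Omega$.
\end{proof}

The two lemmas complete the proof of Proposition \ref{prop:word}.

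\section{Proof of Theorem \ref{thm:curve}}\label{sect:periods}

\subsection{Gluing and smoothing}
Fix a word as in Proposition \ref{prop:word}. Note that $N\geq3$. Write $g_j$, $M_j$, $D_j$ for the objects attached to $\gamma_j$.

Let $L$ be a chain of projective lines $L_2,\dots,L_{N-1}$. Mark distinct smooth points $z_1\in L_2$, $z_N\in L_{N-1}$, and $z_j\in L_j$ for $2\leq j\leq N-1$. Let $C_0$ be the nodal $G$-curve obtained from
\[ (G\times L)\ \sqcup\ \bigsqcup_{j=1}^N\,G\times_{\la g_j\ra}D_j \]
by gluing $(h,z_j)$ to the point $(h,\infty_0)$ of the $j$-th piece, for all $h\in G$. It is connected, since the $g_j$ generate $G$. The quotient $C_0/G$ is a tree of projective lines.

The group $G$ acts freely near the nodes. Plumbing them in $G$-compatible coordinates gives a family $C_t$ of $G$-curves over a disc. For $t\neq0$, the curve $C_t$ is smooth and connected, and $C_t/G\cong\PP^1$. The spaces $\cE(C_t,V)$ and $\cE(C_t,V^*)$ form vector bundles over the disc (see \cite{ACG11} for these standard facts).

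As a surface, $C_t$ is the union of $G\times S$ and the pieces $G\times_{\la g_j\ra}D_j^\circ$. Here $S$ is a sphere with $N$ holes, and $D_j^\circ$ is $D_j$ minus small discs around the points at infinity. For a closed $V$-valued $1$-form or a cohomology class $u$, let $r_j(u)\in V$ be its period along the $j$-th component of the oriented boundary of $\{1\}\times S$.

\begin{prop}\label{prop:unobstructed}
For small $t\neq0$, there is $\varphi\in\cE(C_t,V)$ such that
\begin{enumerate}
\item[(a)] $\dim\Obs(\varphi)\leq b$;
\item[(b)] the $r_j(\varphi)$ span $V$ over $\R$;
\item[(c)] $\sum_{\gamma_j=\gamma}r_j(\varphi)=0$ for each $\gamma\in\cG$.
\end{enumerate}
\end{prop}

\begin{proof}
An element of $\cE(C_0,V)$ or $\cE(C_0,V^*)$ is the same thing as a collection of forms on the $D_j$, as in \S\ref{sect:Fermat}, whose residues add up to zero. Indeed, the residues determine the form on $L$. Let $\varphi_0\in\cE(C_0,V)$ be given by forms which realize the admissible pairs $(\rho_j,\sigma_j)$.

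Let $\psi\in\Obs(\varphi_0)$ have residue $\tau_j$ on $D_j$. By admissibility, $\tau_j\in\C\sigma_j$, and $\tau_j$ determines $\psi|_{D_j}$. At the node $L_k\cap L_{k+1}$, the residues of $\varphi_0$ and $\psi$ are $\pm p_k$ and $\pm s_k$. So $\la p_k,s_k\ra=0$ for $2\leq k\leq N-2$. The other equations in \eqref{eq:solution} follow from $\sum\tau_j=0$, $\sum\rho_j=0$ and $\la\rho_j,\sigma_j\ra=0$. Thus $\Obs(\varphi_0)$ embeds into the space of solutions of the word, and $\dim\Obs(\varphi_0)\leq b$.

For every $t$, Stokes' theorem on $D_j^\circ$ and on $S$ shows that $(r_1,\dots,r_N)$ maps $\cE(C_t,V)$ into
\[ \Big\{(v_j)\in\bigoplus_jM_j\ \Big|\ \sum_j v_j=0\Big\}. \]
This map is surjective for $t=0$. Hence $\varphi_0$ extends to a continuous family $\varphi_t$ with $r_j(\varphi_t)=r_j(\varphi_0)=2\pi i\rho_j$. This gives (b) and (c). Property (a) holds for small $t$ by semicontinuity.
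\end{proof}

Fix such a curve $C=C_t$ and such a form $\varphi$.

\subsection{The period map}
Consider the complex vector space
\[ H=H^1(C,V)^G=\big(H^1(C,\R)\otimes_\R V\big)^G. \]
As a real vector space, it has the rational structure $H^1(C,\Lambda\otimes\Q)^G$. The cup product gives a symmetric $\R$-bilinear map, defined over $\Q$,
\[ B:H\times H\to\big({\textstyle\bigwedge_\R^2}V\big)^G,\qquad
B(\alpha\otimes v,\alpha'\otimes v')=\Big(\int_C\alpha\wedge\alpha'\Big)\,v\wedge v'. \]
For a complex $2$-form $\omega$ on $V$, the composite $\omega\circ B$ is $\C$-bilinear. Set
\[ \cQ=\big\{u\in H\ \big|\ \omega(B(u,u))=0\ \text{for all}\ \omega\in({\textstyle\bigwedge^2}V^*)^G\big\}. \]
Call $u\in H$ \textbf{realizable} if it is the class of a holomorphic form for some $G$-invariant complex structure on the oriented surface $C$. The realizable classes form a cone contained in $\cQ$.

\begin{lemma}\label{lemma:open}
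Every class in some neighborhood of $[\varphi]$ in $\cQ$ is realizable.
\end{lemma}

\begin{proof}
The dual of $H$ is $H^1(C,V^*)^G$. Up to a constant factor, the differentials at $[\varphi]$ of the equations of $\cQ$ are the classes of the holomorphic forms $\omega(\varphi,\cdot\,)$. By (b), such a class vanishes only for $\omega=0$. Hence $\cQ$ is a submanifold of codimension $b$ near $[\varphi]$.

Move the branch points of $C\to\PP^1$. The Kodaira--Spencer map of this family is onto $H^1(C,T_C)^G$. Let $\Pi$ be the holomorphic map which sends a nearby curve $C'$ and a form $\varphi'\in\cE(C',V)$ to $[\varphi']\in\cQ$. The image of its differential at $(C,\varphi)$ is
\[ \cE(C,V)\ +\ H^1(C,T_C)^G\cdot\varphi, \]
where the second term lies in $(H^{0,1}(C)\otimes V)^G$ (Griffiths' formula, see \cite[I, \S10.2]{Voi03}). The annihilator of the first term is $\cE(C,V^*)$. By Serre duality, $\psi\in\cE(C,V^*)$ annihilates the second term if and only if the invariant quadratic differential $\la\varphi,\psi\ra$ is zero. Thus the image has codimension $\dim\Obs(\varphi)\leq b$ in $H$, and $\Pi$ is a submersion to $\cQ$ at $(C,\varphi)$.
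\end{proof}

\subsection{Moving the periods into the lattice}\label{sect:proof-curve}
We now prove Theorem \ref{thm:curve}.

\smallskip\noindent
\textbf{Step 1.} \textit{We may assume that $\theta=B(\varphi,\varphi)$ is rational.}

The bivector $B(\varphi,\varphi)$ has type $(1,1)$. It corresponds to the $G$-invariant Hermitian form $\ell\mapsto i\int_C\ell(\varphi)\wedge\overline{\ell(\varphi)}$ on $V^*$, which is positive definite by (b). The inverse of a $G$-invariant Riemann form of $A$, with a suitable sign, is a rational bivector of the same kind. Two invariant positive definite Hermitian forms differ by an element of $GL(V)$ which commutes with $G$. Applying it to $\varphi$ preserves (a), (b) and (c).

\smallskip\noindent
\textbf{Step 2.} \textit{An isotropic subspace.}

For $x=(x_j)\in V^N$, choose a smooth map $\xi:S\to V$ equal to $x_j$ near the $j$-th boundary circle. Extend $d\xi$ to $G\times S$ by equivariance, and to the rest of $C$ by zero. Let $w(x)\in H$ be its class. Its periods are sums of vectors $h(x_j-x_k)$ with $h\in G$, so $w$ is linear and defined over $\Q$. We have $r_j(w(x))=0$, and Stokes' theorem gives
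\begin{equation}\label{eq:Stokes}
B(w(x),u)=\sum_{h\in G}h\Big(\sum_{j=1}^Nx_j\wedge r_j(u)\Big)\qquad(u\in H).
\end{equation}
In particular, $B(w(x),w(x'))=0$. Moreover, if the $r_j(u)$ span $V$ over $\R$, the map $x\mapsto B(w(x),u)$ is onto $(\bigwedge_\R^2V)^G$.

\smallskip\noindent
\textbf{Step 3.} \textit{A rational class near $[\varphi]$.}

Let $H_0\subset H$ be the rational subspace defined by the equations in (c). It contains $[\varphi]$ and all the $w(x)$. Choose a rational $u'\in H_0$ close to $[\varphi]$. By Step 2, the linear equation
\[ 2B(w(x),u')=\theta-B(u',u') \]
has a small rational solution $x$. Then $u=u'+w(x)$ is a rational element of $H_0$ with $B(u,u)=\theta$, so $u\in\cQ$. If $u'$ is close enough to $[\varphi]$, the $r_j(u)$ span $V$ over $\R$, and a neighborhood of $u$ in $\cQ$ is realizable, by Lemma \ref{lemma:open}. Replacing $u$ by a multiple, we may assume that $u\in|G|\cdot H^1(C,\Lambda)^G$.

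\smallskip\noindent
\textbf{Step 4.} \textit{A smooth equivariant map which is surjective on $H_1$.}

Choose a fixed point $x_j\in V$ of $\gamma_j$, depending only on the element $\gamma_j$, and let $\xi$ be as in Step 2. Let $f_0:C\to A$ be the equivariant smooth map equal to $\xi$ on $\{1\}\times S$ and to $x_j$ on $D_j^\circ$, modulo $\Lambda$. Its class is $c=w(x)\in H^1(C,\Lambda)^G$.

The group $\Gamma$ acts on the covering $C\times_AV$. The preimage of $G\times S$ is the union of the translates of the graph $\widetilde S$ of $\xi$, and every connected component of the covering contains one of them. The connected set $D_j^\circ\times\{x_j\}$ meets both $\widetilde S$ and $\gamma_j\widetilde S$. Since the $\gamma_j$ generate $\Gamma$, the covering is connected. That is, $c:H_1(C,\Z)\to\Lambda$ is surjective.

\smallskip\noindent
\textbf{Step 5.} \textit{Conclusion.}

We have $B(c,c)=0$. Also $B(c,u)=0$, by \eqref{eq:Stokes} and $u\in H_0$. Hence $u+c/l\in\cQ$ for all $l\neq0$, and $c+lu$ is realizable for large $l$.

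The $r_j(u)$ generate a subgroup of $\Lambda$ which contains $e\Lambda$ for some $e\geq1$. Take for $l$ a large multiple of $e$, and let $\Lambda'$ be the image of $c+lu:H_1(C,\Z)\to\Lambda$. Since $r_j(c+lu)=l\,r_j(u)$, we have $\Lambda'\supset l^2\Lambda$. Since $c$ is surjective, $\Lambda'+l\Lambda=\Lambda$. Therefore $\Lambda=\Lambda'+l^2\Lambda=\Lambda'$.

Give $C$ an invariant complex structure for which $c+lu$ is the class of a holomorphic form $\eta$. The quotient $C/G$ still has genus zero. Choose a smooth map $f':C\to A$ with class $lu/|G|$, and put
\[ f_1=f_0+\sum_{h\in G}h_{\mathrm{lin}}\circ f'\circ h^{-1}, \]
where $h_{\mathrm{lin}}$ is the linear part of $h$. This map is equivariant and has class $c+lu$. Hence $\eta-df_1=d\zeta$ for a smooth map $\zeta:C\to V$, which we may take equivariant by averaging. Then $f=f_1+\zeta$ is equivariant, and it is holomorphic because $df=\eta$. Thus $(C,f)$ is a generating curve. \hfill$\square$

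\subsection{Density of rational curves}
Define $\varepsilon:A\to A$ by $\varepsilon(a)=|G|\,a-\sum_{h\in G}h(0)$. A direct computation gives $\varepsilon\circ h=h_{\mathrm{lin}}\circ\varepsilon$. Hence the morphisms
\begin{equation}\label{eq:mu}
\mu_j:A\to A,\qquad \mu_j(a)=a+j\,\varepsilon(a)\qquad(j\in\Z)
\end{equation}
commute with $G$.

\begin{cor}\label{cor:dense}
If $\Gamma=\Gamma_0$, in particular if $X$ has a simply connected crepant resolution, then the union of the rational curves on $X$ is dense for the Euclidean topology.
\end{cor}

\begin{proof}
The second hypothesis implies the first, by Lemma \ref{lemma:crepant}. Let $(C,f)$ be a generating curve. No non-trivial character of the compact group $A$ is constant on $\varepsilon(f(C))$. So for some $P\in C$, the point $\varepsilon(f(P))$ generates a dense subgroup. The points $\mu_j(f(P))$ are then dense in $A$. They lie on the curves $\mu_j(f(C))$, whose images in $X$ are dominated by $C/G$.
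\end{proof}

\begin{rem}
By \cite{Pir89}, Theorem \ref{thm:curve} and Corollary \ref{cor:dense} become false if generators of age $3/2$ are allowed.
\end{rem}

\part{Rational points}\label{part:points}

In this part, $A$ and the action of $G$ are defined over $\Qb\subset\C$. Section \ref{sect:twist} shows that one generating curve suffices for the Hilbert property. The main theorem is proved in Section \ref{sect:main}.

\section{From generating curves to rational points}\label{sect:twist}

\begin{prop}\label{prop:HP}
If $(A,G)$ has a generating curve over $\C$, then $X$ has the potential HP.
\end{prop}

\begin{proof}
Spread out the generating curve to a smooth family over a connected $\Qb$-variety. The conditions in the definition are topological, so the fiber over a $\Qb$-point is again a generating curve $(C,f)$. Let $k$ be any number field over which $A$, $C$, $f$ and the elements of $G$ are defined, and such that $C/G\cong\PP^1_k$. We show that $X$ has the HP over $k$.

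Let $\bar f:\PP^1\to X$ be the induced map. Its image meets $U$, since $f(C)$ lies in no translate of a proper abelian subvariety.

Let $\varpi_i:Z_i\to X$ be finitely many covers of degree $\geq2$. We may assume that they are geometrically integral, as otherwise $Z_i(k)=\emptyset$. Say that $Z_i$ is of the \textbf{first kind} if over $\C$ it is isomorphic to the cover $V/\Gamma_i\to X$ for a subgroup $\Gamma_i\subset\Gamma$ of finite index, and of the \textbf{second kind} otherwise.

For the first kind, the normalization of $Z_i\times_XA$ is \'etale over $A$. For the second kind, all its geometric components are ramified over $A$. Indeed, an unramified component would be dominated by some $V/e\Lambda$, and $Z_i$ would be an intermediate cover of the Galois cover $V/e\Lambda\to X$.

\smallskip\noindent
\textbf{Step 1.} \textit{Choice of a point.}

For $Z_i$ of the first kind, the pull-back by $\bar f$ agrees over $\bar f^{-1}(U)$ with $(C\times_AV)/\Gamma_i$. So it is geometrically irreducible of degree $\geq2$. By Hilbert's irreducibility theorem, there are infinitely many $t\in\PP^1(k)$ such that $\bar f(t)$ lies in $U$ and lifts to no $k$-point of a cover of the first kind.

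For a non-zero endomorphism $\alpha$ of $A_{\Qb}$, the map $\alpha\circ\varepsilon\circ f$ is non-constant, because $f_*$ is surjective. Choose $t$ as above of large height, take $P\in C(\Qb)$ over $t$, and put $a=f(P)$. By Theorem \ref{thm:MD}, applied to a basis of the endomorphism ring, no non-zero $\alpha$ kills $\varepsilon(a)$. By Poincar\'e reducibility, $\Z\,\varepsilon(a)$ is Zariski dense in $A$.

\smallskip\noindent
\textbf{Step 2.} \textit{The twist.}

The fiber of $A\to X$ over $\bar f(t)$ is a free orbit. Hence there is a homomorphism $\chi:\operatorname{Gal}(\Qb/k)\to G$ with $\chi(\upsilon)\,\upsilon(a)=a$ for all $\upsilon$. Let $A'$ be the twist of $A$ by $\chi$. It comes with a $k$-morphism $q:A'\to X$, and $a\in A'(k)$. We make $A'$ an abelian variety over $k$ with origin $a$.

The maps \eqref{eq:mu} are defined over $k$ and commute with $G$. So the points $\mu_j(a)$ lie in $A'(k)$. They form a cyclic subgroup $\Sigma$, which is Zariski dense by Step 1.

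Let $Z_i'$ be the normalization of $Z_i\times_XA'$. As $q$ is \'etale over $U$, the fiber product is already normal there. It thus suffices to find a Zariski dense set of points of $A'(k)$ which lift to no $Z_i'(k)$.

\smallskip\noindent
\textbf{Step 3.} \textit{Avoiding the covers.}

For the first kind, $Z_i'\to A'$ is \'etale and has no $k$-point over the origin. Choose $e\geq1$ such that the pull-backs of all these $Z_i'$ under the multiplication by $e$ are geometrically trivial. Each pull-back is then the product of $A'$ with a finite \'etale $k$-scheme, so its fibers over $k$-points are all isomorphic. Hence no point of $e\Sigma$ lifts to such a $Z_i'(k)$.

For the second kind, the components of $Z_i'$ are ramified covers of $A'$. Theorem \ref{thm:CDJLZ} (1), applied to $e\Sigma$, gives a Zariski dense subset of $e\Sigma$ which avoids them as well.
\end{proof}

\section{Main theorem}\label{sect:main}

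\begin{thm}\label{thm:main}
Let $A$ be an abelian variety over $\Qb$, and $G$ a finite group of automorphisms of the variety $A$. Let $Y$ be a smooth projective variety over a number field such that $Y_{\Qb}$ is birational to $X=A/G$.
\begin{enumerate}
\item If $X$ is rationally connected, or if $\Gamma$ is generated by young elements, then $Y$ has the potential Hilbert property.
\item If $X$ has a crepant resolution, then $Y$ has the potential weak Hilbert property. If in addition $Y_{\Qb}$ is algebraically simply connected, then $Y$ has the potential Hilbert property.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Combine Proposition \ref{prop:HP} with Lemma \ref{lemma:RC} or Theorem \ref{thm:curve}.

(2) By birational invariance, we may assume that $Y$ is the crepant resolution. The group $\Gamma/\Gamma_0$ is finitely generated and virtually abelian, hence residually finite. If $Y_{\Qb}$ is algebraically simply connected, Lemma \ref{lemma:crepant} gives $\Gamma=\Gamma_0$, and (1) applies.

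In general, let $W$ be the sum of the $M_\gamma$ over all young $\gamma$. Both $W$ and $W^\perp=\bigcap F_\gamma$ are rational complex subspaces. The group $\Gamma_0$ acts on $V=W\times W^\perp$ through the first factor only. It contains the translations $(1-g)\Lambda$ for each linear part $g$ of a young element. So $\Lambda_1=\Gamma_0\cap\Lambda$ is a lattice in $W$, and $A_1=W/\Lambda_1$ is an abelian variety.

Put $\Lambda_2=\Lambda\cap W^\perp$ and $A_2=W^\perp/\Lambda_2$. The subgroup $\Gamma'=\Gamma_0\times\Lambda_2$ has finite index in $\Gamma$, and
\[ V/\Gamma'=X_1\times A_2,\qquad X_1=A_1/(\Gamma_0/\Lambda_1). \]
All these objects are defined over $\Qb$, since $A_1\times A_2\to A$ is an isogeny. By (1), $X_1$ has the potential HP, unless it is a point.

Let $Y'$ be the normalization of $Y$ in the function field of $V/\Gamma'$. By Lemma \ref{lemma:crepant}, $Y'\to Y$ is finite \'etale. By Theorem \ref{thm:CDJLZ}, $Y'$ has the WHP over a sufficiently large number field. Finally, every component of the pull-back to $Y'$ of a ramified cover of $Y$ is ramified. Hence the WHP for $Y'$ implies the WHP for $Y$.
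\end{proof}

\subsection*{Examples}
Suppose that $G$ fixes the origin. If $g\in G$ and $v\in\Lambda\cap(1-g)V$, the map $x\mapsto gx+v$ has finite order. Hence $\Gamma=\Gamma_0$ as soon as $G$ is generated by elements $g$ of age $\leq1$ for which the lattices $\Lambda\cap(1-g)V$ generate $\Lambda$.

This is the case for each line of the following table. There $E$ and $E_i$ are arbitrary elliptic curves, $T$ is an arbitrary abelian surface, and $E^{(d)}$ is the elliptic curve with an automorphism $\zeta_d$ of order $d$. All these quotients have the potential Hilbert property and a dense set of rational curves. The last line recovers the known case of Kummer surfaces and generalized Kummer varieties.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
$A$ & $G$ & generators of age $1$\\ \hline\hline
$E_1\times\cdots\times E_n$, $n\geq2$ & even sign changes & changes of two signs\\ \hline
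$(E^{(d)})^d$, $d=3,4,6$ & $\Z/d\Z$ & the scalar $\zeta_d$\\ \hline
Jacobian of the Klein quartic & $\Z/7\Z$ & $\operatorname{diag}(\zeta_7,\zeta_7^2,\zeta_7^4)$\\ \hline
$\ker(E^{n}\xrightarrow{+}E)$, $n\geq3$ & $\mathfrak{A}_n$ & $3$-cycles\\ \hline
$\ker(T^{n}\xrightarrow{+}T)$, $n\geq2$ & $\mathfrak{S}_n$ & transpositions\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{CDJ+22}

\bibitem[ACG11]{ACG11} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves. Volume II}, Grundlehren Math. Wiss., vol. 268, Springer, 2011.

\bibitem[AW10]{AW10} M. Andreatta and J. Wi\'sniewski, \emph{On the Kummer construction}, Rev. Mat. Complut. \textbf{23} (2010), 191--215.

\bibitem[Bea83]{Bea83} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Classification of algebraic and analytic manifolds, Progr. Math., vol. 39, Birkh\"auser, 1983, pp. 1--26.

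\bibitem[CDJ+22]{CDJ+22} P. Corvaja, J. L. Demeio, A. Javanpeykar, D. Lombardo and U. Zannier, \emph{On the distribution of rational points on ramified covers of abelian varieties}, Compos. Math. \textbf{158} (2022), 2109--2155.

\bibitem[CH07]{CH07} S. Cynk and K. Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds}, Canad. Math. Bull. \textbf{50} (2007), 486--503.

\bibitem[CP90]{CP90} E. Colombo and G. P. Pirola, \emph{Some density results for curves with non-simple Jacobians}, Math. Ann. \textbf{288} (1990), 161--178.

\bibitem[CZ17]{CZ17} P. Corvaja and U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017), 579--602.

\bibitem[Dem21]{Dem21} J. L. Demeio, \emph{Elliptic fibrations and the Hilbert property}, Int. Math. Res. Not. IMRN (2021).

\bibitem[FJ25]{FJ25} A. Fehm and A. Javanpeykar, \emph{Hilbert properties of varieties}, arXiv:2511.18431.

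\bibitem[GH22]{GH22} D. Gvirtz-Chen and Z. Huang, \emph{Rational curves and the Hilbert property on Jacobian Kummer varieties}, arXiv:2205.04364.

\bibitem[GM23]{GM23} D. Gvirtz-Chen and G. Mezzedimi, \emph{A Hilbert irreducibility theorem for Enriques surfaces}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[IL15]{IL15} B.-H. Im and M. Larsen, \emph{Rational curves on quotients of abelian varieties by finite groups}, Math. Res. Lett. \textbf{22} (2015), 1145--1157.

\bibitem[IR96]{IR96} Y. Ito and M. Reid, \emph{The McKay correspondence for finite subgroups of $SL(3,\C)$}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, pp. 221--240.

\bibitem[KL09]{KL09} J. Koll\'ar and M. Larsen, \emph{Quotients of Calabi--Yau varieties}, Algebra, arithmetic, and geometry, Vol. II, Progr. Math., vol. 270, Birkh\"auser, 2009, pp. 179--211.

\bibitem[Kol00]{Kol00} J. Koll\'ar, \emph{Fundamental groups of rationally connected varieties}, Michigan Math. J. \textbf{48} (2000), 359--368.

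\bibitem[Kum26]{Kum26} \emph{Potential Hilbert property for generalized Kummer varieties}, preprint, arXiv:2612.39125.

\bibitem[Pir89]{Pir89} G. P. Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. \textbf{59} (1989), 701--708.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Ser08]{Ser08} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem[Voi03]{Voi03} C. Voisin, \emph{Hodge theory and complex algebraic geometry I, II}, Cambridge University Press, 2002, 2003.

\end{thebibliography}

\end{document}
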